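\documentclass[twocolumn,prb,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\av}{_{\mathrm{av}}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Absence of long-range order and bounds on the defect energy of
infinite-component vector spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nearest-neighbor vector spin glass with $m=\infty$ components,
the limit $m\to\infty$ being taken before the thermodynamic limit. For
Gaussian bonds we prove that, at every temperature $T>0$ and in every
dimension $d\ge 2$, the mean square correlation at distance $r$ is at most of
order $(\ln r)^{2d}/r$. Long-range spin glass order at $T>0$ is therefore
absent in all dimensions. We also prove that the defect free energy of a
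system of size $L$ is at most of order $L^{(d-3)/2}(\ln L)^d$. If an
arbitrarily small concentration of weak moments is added, the zero
temperature stiffness exponent obeys $\theta\le(d-3)/2$, and there is no
condensation transition in three dimensions. We do not determine the
dimension at which a phase with power law correlations first appears.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Edwards-Anderson spin glass\cite{edwards:75} becomes much simpler when the
number of spin components, $m$, is infinite. Its mean field theory is replica
symmetric,\cite{almeida:78} and a finite sample is described exactly by one
self-consistent equation per
site.\cite{bray:82,morris:86,hastings:00,aspelmeier:04,lee:04} Even so, what
is known about its ordering in finite dimensions comes from numerical work and
perturbation theory.

The usual probe is the defect energy $\Delta E$, the typical difference
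between the ground state energies with periodic and antiperiodic boundary
conditions. For linear size $L$ one writes
\begin{equation}
\Delta E\sim L^\theta ,
\end{equation}
and identifies the lower critical dimension $d_l$ with the zero of $\theta$.
Extending the work of Morris et al.,\cite{morris:86} Lee and
Young\cite{lee:05} found numerically that $\theta<0$ for $2\le d\le5$, and
inferred that there is no order at $T>0$ in these dimensions. Later numerical
work\cite{beyer:11,beyer:12} gave $d_l\approx6$, while a perturbative
calculation by Viana\cite{viana:88} had suggested $d_l=8$. On the analytical
side there is the general bound $\theta\le(d-1)/2$ of Fisher and
Huse,\cite{fisher:86} and a scaling argument\cite{fisher:91} that
$\theta\le(d-2)/2$ in the vortex glass, which also has a continuous symmetry.

When $m\to\infty$ is taken first, as in the numerical studies and throughout
this paper, two kinds of order have to be distinguished. \textit{Long-range
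order} means that the mean square correlation $[C_{ij}^2]\av$ does not tend to
zero at large distance. \textit{Condensation}, described by Aspelmeier and
Moore,\cite{aspelmeier:04} means that a finite fraction of the spin length is
carried by modes of vanishing energy. Lee, Dhar and Young\cite{lee:04} gave
phenomenological arguments, supported by data at $T=0$, that long-range order
never occurs, and that a low temperature phase has at best power law
correlations.

Our main result is a proof that there is no long-range order at any $T>0$ in
\textit{any} dimension. For Gaussian bonds, and sites a distance $r$ apart,
\begin{equation}
[C_{ij}^2]\av\le c\,\frac{(\ln r)^{2d}}{r} ,
\label{main}
\end{equation}
with $c$ independent of $L$ (Theorem~\ref{th:corr}). As far as long-range
order is concerned, the conclusion drawn in Ref.~\onlinecite{lee:05} for
$d\le5$ thus holds for all $d$, including those above 6 and 8. We also bound
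the exponent of the defect free energy by $(d-3)/2$
(Theorem~\ref{th:defect}). Two further results need a bond distribution with
more weakly coupled sites than the Gaussian one has, though their
concentration can be arbitrarily small. These are the bound
$\theta\le(d-3)/2$ at $T=0$, and the absence of condensation in $d=3$
(Theorem~\ref{th:cond}).

The idea is as follows. Convexity limits the response of the system to a
rescaling of the bonds around each site. Gauge symmetry, on the other hand,
forces a correlation at distance $r$ to depend on the bonds at about $r$ sites
or more. Both can hold only if the correlation is small. The second
ingredient is the observation that Chatterjee\cite{chatterjee:23} used to
prove disorder chaos for Ising spins. The first is special to $m=\infty$.

Section~\ref{sec:model} defines the model and establishes these ingredients.
The theorems are proved in Sec.~\ref{sec:results}, and
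Sec.~\ref{sec:conclusions} says what remains open.

\section{Model and method}
\label{sec:model}

The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\langle i,j\rangle}J_{ij}\,\mathbf{S}_i\cdot\mathbf{S}_j ,
\qquad \mathbf{S}_i^2=m ,
\end{equation}
on a periodic hypercubic lattice of $N=L^d$ sites, with $d\ge2$ and $L\ge4$.
Distances $|i-j|$ are measured in the maximum norm on the torus, and
$[\cdots]\av$ is the disorder average. We regard $J$ and
$C_{ij}=\langle\mathbf{S}_i\cdot\mathbf{S}_j\rangle/m$ as symmetric $N\times N$
matrices. We write $X\succeq Y$ if $X-Y$ is positive semidefinite, and
$\|X\|^2=\Tr X^\dagger X$.

The Gram matrix of $N$ independent random unit vectors in $m\ge N$ dimensions
has density proportional to $(\det C)^{(m-N-1)/2}$. By Laplace's method, the
free energy per component therefore tends, as $m\to\infty$, to
\begin{equation}
F(J)=-\frac12\max_{C\succeq0,\;C_{ii}=1}
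\left(\Tr JC+T\ln\det C\right) ,
\label{F}
\end{equation}
and the maximizer is the correlation matrix. At $T=0$ the logarithm is
omitted and $F$ is the ground state energy per component. An admissible $C$
is a maximizer if and only if there is a diagonal matrix $H$ such that
\begin{equation}
A\equiv H-J\succeq0,\qquad AC=T\,\mathbf{1} .
\label{saddle}
\end{equation}
These are the equations solved in Refs.~\onlinecite{lee:04} and
\onlinecite{lee:05}. For $T>0$ the Hessian of $\ln\det C$ is negative
definite, so $C$ is unique and is a smooth function of the symmetric matrix
$J$. For $T=0$, Eq.~(\ref{saddle}) is the duality theorem for a strictly
feasible semidefinite program,\cite{vandenberghe:96} and the same $H$ serves
for every maximizer. In both cases
\begin{equation}
H_k=T+(JC)_{kk} .
\label{Hk}
\end{equation}
A gauge transformation $J_{ij}\to\sigma_i\sigma_jJ_{ij}$, with
$\sigma_i=\pm1$, leaves $F$ unchanged and sends $C_{ij}$ to
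$\sigma_i\sigma_jC_{ij}$.

Let $x_i\in\{1,\dots,L\}$ be the first coordinate of site $i$. The
antiperiodic couplings $J'$ are obtained by changing the sign of the bonds
between $x=L$ and $x=1$. We define
\begin{equation}
\delta F=F(J)-F(J'),\qquad \Delta F=[\,|\delta F|\,]\av ,
\end{equation}
and write $\Delta E$ for $\Delta F$ at $T=0$.

\subsection{Bond distributions}

We make two assumptions.

(i) The signs of the bonds are independent, unbiased, and independent of the
magnitudes.

(ii) For each site $k$, the bonds at $k$ can be written as
$J_{kj}=t_kg_{kj}$ with $|g_{kj}|\le1$ and $t_k>0$. The scale $t_k$ is
independent of the family consisting of the $g_{kj}$ and all bonds not
touching $k$. It has a density $\rho$, the same for all $k$ and $L$, with
\begin{align}
\rho(t)&\ge c_1t^{\kappa-1} &&(0<t<1), \label{small}\\
\int_t^\infty u\rho(u)\,du&\le c_2\,\rho(t) &&(t>1), \label{tail}
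\end{align}
for some positive $\kappa$, $c_1$ and $c_2$. In particular $t_k$ has a finite
mean.

The exponent $\kappa$ measures the rarity of weakly coupled sites. Here are
three examples.

\textit{The Gaussian model.} The bonds are independent standard Gaussians, as
in Ref.~\onlinecite{lee:05}. Take $t_k^2=\sum_jJ_{kj}^2$. Then
$\rho\propto t^{2d-1}e^{-t^2/2}$, so $\kappa=2d$.

\textit{The doped Gaussian model.} Let $J_{ij}=\eta_i\eta_jG_{ij}$, where the
$G_{ij}$ are standard Gaussians and all variables are independent. The moment
$\eta_i$ equals 1 with probability $1-p$, and otherwise has density
$\kappa\eta^{\kappa-1}$ on $(0,1)$. Here $0<\kappa\le1$, and $0<p<1$ is
arbitrary. Take $t_k=\eta_kG_k$, with $G_k^2=\sum_jG_{kj}^2$. The event
$\{\eta_k<1,\,G_k>1\}$ gives Eq.~(\ref{small}). Equation~(\ref{tail}) holds
because $t_k\le G_k$ and $\rho$ is at least $1-p$ times the density of $G_k$.

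\textit{Power law bonds.} The bonds are independent with density proportional
to $|J|^{\kappa/(2d)-1}$ on $[-1,1]$. Take $t_k=\max_j|J_{kj}|$, for which
$\rho=\kappa t^{\kappa-1}$ on $(0,1)$.

Below, $c$ is a positive constant that depends only on $d$, $T$ and the
distribution in (ii). It may change from line to line.

\subsection{Response to rescaling a site}

For a function $f$ of the bonds, let
$D_kf=t_k\,\partial f/\partial t_k$. This is the derivative of $f$ along the
matrix which keeps only the bonds of $J$ at site $k$. From Eqs.~(\ref{F}) and
(\ref{Hk}),
\begin{equation}
D_kF=-(JC)_{kk}=T-H_k .
\label{DF}
\end{equation}
The derivative exists also at $T=0$, since all maximizers give the same value.

Let $W$ be the diagonal matrix with entries $w_k=T+4d\,t_k$. We have
$\sum_j|J_{kj}|\le2d\,t_k$, and hence $H_k\le T+2d\,t_k$. So $W-A$ is
diagonally dominant, which gives
\begin{equation}
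0\preceq A\preceq W,\qquad AW^{-1}A\preceq A .
\label{AW}
\end{equation}
The second relation follows from the first because $A^{1/2}W^{-1}A^{1/2}$ and
$W^{-1/2}AW^{-1/2}$ have the same eigenvalues.

The next two lemmas hold sample by sample.

\begin{lemma}
\label{lem:corr}
For $T>0$ and any sites $a\ne b$,
\begin{equation}
\sum_k\frac{(D_kC_{ab})^2}{w_k}\le\frac4T .
\end{equation}
\end{lemma}

\begin{proof}
Let $e_i$ be the unit vector at site $i$, and
$B=(e_ae_b^{\mathsf T}+e_be_a^{\mathsf T})/2$. Replace $J$ by $J+\epsilon B$,
and let a dot denote $d/d\epsilon$ at $\epsilon=0$. Then $C_{ab}=-2\dot F$.
The mixed second derivatives of $F$ are equal and $\dot C_{kk}=0$, so
\begin{equation}
D_kC_{ab}=2(J\dot C)_{kk}=-2(A\dot C)_{kk} .
\end{equation}
Write $\dot C=C^{1/2}XC^{1/2}$. Since $|C^{1/2}e_k|=1$, we have
$|(A\dot C)_{kk}|\le|XC^{1/2}Ae_k|$. By Eqs.~(\ref{AW}) and (\ref{saddle}),
\begin{align}
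\sum_k\frac{(D_kC_{ab})^2}{w_k}
&\le4\Tr\left(XC^{1/2}AW^{-1}AC^{1/2}X\right)\nonumber\\
&\le4T\|X\|^2 .
\end{align}
Differentiating $H=J+\epsilon B+TC^{-1}$ gives
$\dot H=B-TC^{-1}\dot CC^{-1}$. Multiply by $\dot C$ and take the trace. Since
$\Tr\dot H\dot C=0$,
\begin{equation}
T\|X\|^2=\dot C_{ab}\le\|X\| ,
\end{equation}
so $\|X\|\le1/T$.
\end{proof}

The second lemma starts from a uniform twist of the spins, as in the
Mermin-Wagner argument.\cite{mermin:66} For $m=\infty$ the cost of the twist
controls the local fields as well as the energy.

\begin{lemma}
\label{lem:twist}
Let $\gamma=1-\cos(\pi/L)\le5/L^2$. For $T\ge0$,
\begin{equation}
|\delta F|\le\gamma\sum_kt_k,\qquad
\sum_k\frac{(D_k\delta F)^2}{w_k}\le9\gamma\sum_kt_k .
\label{twist}
\end{equation}
\end{lemma}

\begin{proof}
Let $H'$, $A'$ and $C'$ solve Eq.~(\ref{saddle}) for $J'$. Let $Z$ be diagonal
with entries $\exp(\mathrm{i}\pi x_k/L)$, and set
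\[
\tilde J=Z^\dagger J'Z,\quad \tilde A=Z^\dagger A'Z,\quad
\tilde C=Z^\dagger C'Z .
\]
Then $\tilde A\tilde C=T\mathbf{1}$, $\tilde C_{kk}=1$, and $\tilde A$ obeys
Eq.~(\ref{AW}). On every bond in the $x$ direction, including those across
the boundary, $\tilde J_{ij}=e^{\pm\mathrm{i}\pi/L}J_{ij}$. On the others
$\tilde J_{ij}=J_{ij}$. If a subscript $x$ means that only bonds in the $x$
direction are kept, then, entry by entry,
\[
\mathrm{Re}\,(J-\tilde J)=\gamma J_x,\qquad
\mathrm{Re}\,(J'-ZJZ^\dagger)=\gamma J'_x .
\]
As $C$ and $C'$ are real and symmetric,
\begin{equation}
\begin{split}
\Tr(J-\tilde J)C&=\gamma\Tr J_xC ,\\
\Tr(\tilde J-J)\tilde C&=\gamma\Tr J'_xC' .
\end{split}
\label{cost}
\end{equation}
Each of these is at most $2\gamma\sum_kt_k$.

Use $\mathrm{Re}\,\tilde C$ as a trial matrix in Eq.~(\ref{F}). For $T>0$,
concavity gives $\ln\det\mathrm{Re}\,\tilde C\ge\ln\det C'$. With
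Eq.~(\ref{cost}) this shows that $F(J)\le F(J')+\gamma\sum_kt_k$. Exchanging
$J$ and $J'$ proves the first claim.

For the second, let $V=\tilde A-A=H'-H+J-\tilde J$. We claim that
\begin{equation}
\Tr W^{-1}VCV\le\Tr V(C-\tilde C)\le4\gamma\sum_kt_k .
\label{VCV}
\end{equation}
The right inequality follows from Eq.~(\ref{cost}), because $C-\tilde C$ has
zero diagonal. For $T>0$, the left one follows from
$W^{-1}\preceq\tilde A^{-1}$ and $\tilde A^{-1}VC=C-\tilde C$. For $T=0$ we
have $VCV=\tilde AC\tilde A$, so Eq.~(\ref{AW}) gives
\[
\Tr W^{-1}VCV\le\Tr\tilde AC\le\Tr\tilde AC+\Tr A\tilde C ,
\]
and the last expression equals $\Tr V(C-\tilde C)$.

Finally, Eq.~(\ref{DF}) gives
\[
D_k\delta F=H'_k-H_k=\mathrm{Re}\,(VC)_{kk}-\gamma(J_xC)_{kk} .
\]
By the Cauchy-Schwarz inequality $|(VC)_{kk}|^2\le(VCV)_{kk}$, so
\[
(D_k\delta F)^2\le2(VCV)_{kk}+8\gamma^2t_k^2 .
\]
Divide by $w_k\ge8t_k$, sum over $k$, and use Eq.~(\ref{VCV}) and
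$\gamma\le1$.
\end{proof}

\subsection{Effect of removing a site}

Let $f^{(k)}$ be the value of $f$ when all the bonds at $k$ are set to zero.
We want to bound $f-f^{(k)}$ in terms of $D_kf$. The difficulty is that small
values of $t_k$ are rare, so an average of $(D_kf)^2$ says little about them.
At $T>0$ this is overcome by analyticity in a disk whose radius does not
depend on the sample or its size. The following lemma is a version of the
self-concordance property of $\ln\det$ used in convex
optimization.\cite{nesterov:94}

\begin{lemma}
\label{lem:analytic}
Let $T>0$. Fix the $g_{kj}$ and all bonds not touching $k$. As functions of
$t=t_k$, both $F$ and $C_{ij}$ extend analytically to $|t|<R\equiv T/(24d)$.
In this disk $|C_{ij}(t)-C_{ij}(0)|\le1/4$ and $|F(t)-F(0)|\le T$.
\end{lemma}

\begin{proof}
Write $J=J_0+tg$, let $C_0$ be the solution at $t=0$, and put
$\hat g=C_0^{1/2}gC_0^{1/2}$. The matrix $g$ has at most $4d$ nonzero entries,
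each of size at most 1, and $|C_0^{1/2}e_i|=1$. Hence $\|\hat g\|\le4d$.

In the space of real symmetric matrices, let $\Pi$ be the orthogonal
projection onto those $X$ for which $C_0^{1/2}XC_0^{1/2}$ has zero diagonal.
Its kernel consists of the matrices $C_0^{1/2}UC_0^{1/2}$ with $U$ diagonal.
Extend $\Pi$ linearly to complex symmetric matrices.

We look for a solution $C=C_0^{1/2}(1+X)C_0^{1/2}$ with $\Pi X=X$. The
condition that $J+TC^{-1}$ be diagonal is
$\Pi\{t\hat g+T(1+X)^{-1}-T\}=0$, that is
\begin{equation}
X=\Pi\Big\{\frac tT\,\hat g+\sum_{n\ge2}(-X)^n\Big\} .
\end{equation}
For $|t|<R$ and $\|X\|\le1/4$, the right side has norm at most
$1/6+1/12=1/4$. Its Lipschitz constant in $X$ is at most
$\sum_{n\ge2}n4^{1-n}=7/9$. Iteration from $X=0$ therefore converges
uniformly to a fixed point, which is analytic in $t$.

For real $t$ the resulting $C$ is real and positive definite, so it is the
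solution of Eq.~(\ref{saddle}). The bound on $C_{ij}$ follows from
$\|X\|\le1/4$. The statements about $F$ follow by integrating
$dF/dt=-\sum_jg_{kj}C_{kj}$.
\end{proof}

\begin{lemma}
\label{lem:remove}
(a) Let $T>0$, and let $f=\delta F$, or $f=C_{ab}$ with $k\ne a,b$. For every
integer $n\ge1$,
\begin{equation}
[(f-f^{(k)})^2]\av\le c\,n^\kappa
\left[\frac{(D_kf)^2}{w_k}\right]\av+c\,4^{-n} .
\end{equation}
(b) Let $T=0$ and $f=\delta F$. For every $0<\tau\le1$,
\begin{equation}
[(f-f^{(k)})^2]\av\le c\,h(\tau)
\left[\frac{(D_kf)^2}{w_k}\right]\av+c\,\tau^2 ,
\end{equation}
where, for any $T\ge0$,
\begin{equation}
h(\tau)=1+\int_\tau^1(T+u)\,u^{-\kappa-1}\,du .
\end{equation}
\end{lemma}

\begin{proof}
Fix the $g_{kj}$ and the bonds not touching $k$, and let $\phi(t)$ be the
value of $f$ at $t_k=t$. Thus $f^{(k)}=\phi(0)$. Define
\begin{align*}
I&=\int_0^\infty\frac{t^2\phi'(t)^2}{T+4d\,t}\,\rho(t)\,dt ,\\
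M(\tau)&=\max_{0\le t\le\tau}|\phi(t)-\phi(0)| .
\end{align*}
By assumption (ii), $[I]\av=[(D_kf)^2/w_k]\av$.

We begin with an inequality of Hardy type. For $\tau\le t\le1$, the
Cauchy-Schwarz inequality and Eq.~(\ref{small}) give
\begin{equation}
(\phi(t)-\phi(\tau))^2\le I\int_\tau^1\frac{T+4d\,u}{u^2\rho(u)}\,du
\le c\,h(\tau)I .
\label{middle}
\end{equation}
For $t>1$ we have $(\phi(t)-\phi(1))^2\le t\int_1^t\phi'(u)^2du$, so by
Eq.~(\ref{tail})
\[
\int_1^\infty(\phi(t)-\phi(1))^2\rho\,dt
\le c_2\int_1^\infty\phi'(u)^2\rho\,du\le c\,I .
\]
Together these give
\begin{equation}
\int_0^\infty(\phi(t)-\phi(0))^2\rho\,dt\le c\,M(\tau)^2+c\,h(\tau)I .
\label{hardy}
\end{equation}
Since $|dF/dt|\le2d$, for $f=\delta F$ we have $M(\tau)\le4d\,\tau$. Averaging
Eq.~(\ref{hardy}) proves (b).

For (a), note that $\phi$ is even, because $t\to-t$ is a gauge transformation
at site $k$. Set $t_*=\min(1,R/2)$ and $\tau=t_*/(4n)$. By
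Lemma~\ref{lem:analytic} and Cauchy's estimate, the Taylor polynomial of
$\phi$ of degree $n$ approximates $\phi$ to within $c\,2^{-n}$ on
$[-t_*,t_*]$. Subtract its value at $\tau$. This gives an even polynomial $P$,
of degree at most $n$, with $P(\tau)=0$ and
\begin{equation}
|P(t)-\phi(t)+\phi(\tau)|\le c\,2^{-n}\qquad(|t|\le t_*) .
\label{approx}
\end{equation}

Let $P_*$ be the maximum of $|P|$ on $[-t_*,t_*]$. Bernstein's
inequality\cite{borwein:95} states that
$|P'(t)|\le nP_*(t_*^2-t^2)^{-1/2}$. On $[0,\tau]$ it gives
$|P'|\le2nP_*/t_*$, and hence $|P|\le P_*/2$. Since $P$ is even, the maximum
$P_*$ is attained in $[\tau,t_*]$. Equations~(\ref{middle}) and (\ref{approx})
now give
\[
M(\tau)\le P_*+c\,2^{-n}\le c\sqrt{h(\tau)I}+c\,2^{-n} .
\]
Insert this in Eq.~(\ref{hardy}), use $h(\tau)\le c\,n^\kappa$, and average.
\end{proof}

\subsection{Average over signs}

The last lemma expresses the observation of Ref.~\onlinecite{chatterjee:23}
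in terms of the signs of the bonds.

\begin{lemma}
\label{lem:signs}
Let $\Sigma_1,\dots,\Sigma_s$ be disjoint sets of sites, with union $\Sigma$.
Suppose that for each $\ell$ there is a fixed set of bonds, all touching
$\Sigma_\ell$, whose reversal sends $f$ to $-f$. Then
\begin{equation}
s\,[f^2]\av\le\sum_{k\in\Sigma}[(f-f^{(k)})^2]\av .
\end{equation}
\end{lemma}

\begin{proof}
Fix the magnitudes of the bonds and expand
\[
f=\sum_{\Gamma}f_\Gamma\prod_{\langle i,j\rangle\in\Gamma}
\mathrm{sgn}\,J_{ij} ,
\]
where $\Gamma$ runs over sets of bonds. By assumption (i) the products are
orthonormal. If $f_\Gamma\ne0$, then $\Gamma$ contains an odd number of bonds
from each of the $s$ given sets, so it touches at least $s$ sites of $\Sigma$.
The expansion of $f^{(k)}$ has no term touching $k$. The sign average of
$(f-f^{(k)})^2$ is therefore at least the sum of $f_\Gamma^2$ over all
$\Gamma$ which touch $k$. Sum over $k\in\Sigma$ and average over the
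magnitudes.
\end{proof}

\section{Results}
\label{sec:results}

Assumptions (i) and (ii) are in force throughout. We recall that the Gaussian
model has $\kappa=2d$ and the doped Gaussian model has $\kappa\le1$.

\subsection{Correlations}

\begin{theorem}
\label{th:corr}
Let $d\ge2$ and $T>0$. For all $L$, and all sites with $r=|a-b|\ge2$,
\begin{equation}
[C_{ab}^2]\av\le c\,\frac{(\ln r)^\kappa}{r} .
\end{equation}
\end{theorem}

\begin{proof}
For $1\le\ell\le r-1$, let $\Sigma_\ell$ be the set of sites at distance
$\ell$ from $a$. Their union has at most $(2r)^d$ sites and contains neither
$a$ nor $b$. Consider the gauge transformation which reverses all spins
within distance $\ell$ of $a$. It changes the sign of $C_{ab}$, and it
reverses only bonds touching $\Sigma_\ell$. Lemmas~\ref{lem:signs},
\ref{lem:remove}(a) and \ref{lem:corr} therefore give
\begin{equation}
(r-1)[C_{ab}^2]\av\le c\,n^\kappa+c\,(2r)^d4^{-n} .
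\end{equation}
Take $n=\lceil d\log_4(2r)\rceil$.
\end{proof}

For the Gaussian model this is Eq.~(\ref{main}). Summing over sites bounds the
spin glass susceptibility:
\begin{equation}
\chi_{\rm SG}=\frac1N\sum_{i,j}[C_{ij}^2]\av\le c\,L^{d-1}(\ln L)^\kappa .
\end{equation}
The order parameter thus vanishes, whether it is defined from
$\chi_{\rm SG}/N$ or from the long distance limit of $[C_{ij}^2]\av$. This
proves, for all $T>0$, the prediction of Ref.~\onlinecite{lee:04} that it is
zero. That paper also proposes $[C_{ij}^2]\av\sim r^{-y}$ in a low temperature
phase, and Theorem~\ref{th:corr} shows that any such phase has $y\ge1$. The
constant $c$ depends on $T$, so there is no conflict with the value
$y\simeq0.58$ found there at $T=0$ in $d=2$.

\subsection{Defect energy}

\begin{theorem}
\label{th:defect}
Let $d\ge2$. For $T>0$,
\begin{equation}
\Delta F\le c\,L^{(d-3)/2}(\ln L)^{\kappa/2} .
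\label{dFbound}
\end{equation}
For $T=0$,
\begin{equation}
\Delta E\le c\times
\begin{cases}
L^{(d-3)/2}, & \kappa<1,\\
L^{(d-3)/2}(\ln L)^{1/2}, & \kappa=1,\\
L^{(d-1)/2-2/(\kappa+1)}, & \kappa>1.
\end{cases}
\label{dEbound}
\end{equation}
In addition, $\Delta F\le c\,L^{d-2}$ for all $T\ge0$.
\end{theorem}

\begin{proof}
The last statement is the average of the first inequality in
Eq.~(\ref{twist}).

For the others, let $\Sigma_\ell$ be the plane $x=\ell$, for $1\le\ell\le L$.
Reversing the bonds between $x=\ell$ and $x=\ell+1$ is gauge equivalent to
reversing those between $x=L$ and $x=1$. It therefore exchanges $F(J)$ and
$F(J')$, and changes the sign of $\delta F$. So Lemma~\ref{lem:signs} applies
with $s=L$. We combine it with Lemmas~\ref{lem:remove} and \ref{lem:twist},
and with $(\Delta F)^2\le[\delta F^2]\av$.

For $T>0$ the result is
\[
L\,(\Delta F)^2\le c\,n^\kappa L^{d-2}+c\,L^d4^{-n} ,
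\]
and we take $n=\lceil\log_2L\rceil$. For $T=0$ it is
\[
L\,(\Delta E)^2\le c\,L^{d-2}\Big(1+\int_\tau^1u^{-\kappa}du\Big)
+c\,L^d\tau^2 .
\]
We take $\tau=1/L$ if $\kappa\le1$, and $\tau=L^{-2/(\kappa+1)}$ if
$\kappa>1$.
\end{proof}

\begin{table}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
$d$ & $\theta$ (Ref.~\onlinecite{lee:05}) & $(d-1)/2$ & bound A & bound B\\
\hline
2 & $-1.54\pm0.02$ & $1/2$ & $0$     & $-1/2$\\
3 & $-1.04\pm0.02$ & $1$   & $5/7$   & $0$\\
4 & $-0.67\pm0.04$ & $3/2$ & $23/18$ & $1/2$\\
5 & $-0.37\pm0.07$ & $2$   & $20/11$ & $1$\\
\hline\hline
\end{tabular}
\caption{
Published numerical values of $\theta$ for the Gaussian model, the bound of
Ref.~\onlinecite{fisher:86}, and the upper bounds from
Theorem~\ref{th:defect}. Bound A is for the Gaussian model at $T=0$. Bound B,
equal to $(d-3)/2$, is for the Gaussian model at $T>0$ and for the doped model
at all $T\ge0$.
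\label{tab:theta}
}
\end{table}

The exponents are collected in Table~\ref{tab:theta}. All the bounds are
consistent with the numerical values, though well above them. For the doped
model, at any $p$, they prove that the defect energy vanishes at least as a
power of $L$ in two dimensions, and that $\theta\le0$ in three. For Ising spins
in three dimensions the numerical value is instead
positive,\cite{boettcher:05} $\theta\simeq0.24$.

\subsection{Condensation}

Theorem~\ref{th:corr} leaves room for a condensate spread over many modes,
which is what occurs in the infinite range model.\cite{aspelmeier:04} Let
$\lambda_\alpha$ be the eigenvalues of $A$ at $T>0$. The length constraint
$\Tr C=N$ reads $N^{-1}\sum_\alpha T/\lambda_\alpha=1$. The part of it carried
by modes of energy at most $\epsilon$ is
\begin{equation}
q_L(\epsilon)=\frac1N\Big[\sum_{\lambda_\alpha\le\epsilon}
\frac{T}{\lambda_\alpha}\Big]\av ,
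\end{equation}
and the condensate fraction is
\begin{equation}
q_c=\lim_{\epsilon\to0}\limsup_{L\to\infty}q_L(\epsilon) .
\end{equation}
This includes the weight of any set of modes whose energies all tend to zero
as $L\to\infty$.

\begin{theorem}
\label{th:cond}
Let $T>0$, and let $s\ge1$ be an integer with
$2^s\le\min(L,\epsilon^{-1/2})$. Then
\begin{equation}
q_L(\epsilon)^3\sum_{j=1}^{s}\frac{2^{(3-d)j}}{j^\kappa}\le c .
\label{qbound}
\end{equation}
Hence $q_c=0$ at every $T>0$ if $d=2$, and also if $d=3$ and $\kappa\le1$.
\end{theorem}

\begin{proof}
We cut the condensate smoothly into pieces of size $\ell$, as in the IMS
localization formula.\cite{cycon:87} Theorem~\ref{th:corr} will show that
this produces more low-lying modes than the length constraint allows.

Write $q=q_L(\epsilon)$ and suppose $q>0$. Let $E_\lambda$ be the projection
onto the eigenvectors of $A$ with eigenvalue at most $\lambda$, and let
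${\cal N}(\lambda)=[\Tr E_\lambda]\av/N$. Put $Q=CE_\epsilon$. Then
$0\preceq Q\preceq C$, $|Q_{ij}|\le1$, $[\Tr Q]\av=Nq$ and
$\Tr AQ\le\epsilon N$.

For $2\le\ell\le2^s$, define a function on the lattice by
$\psi(z)=\max(0,\ell/2-|z|)$, and set
\[
K_{ij}=\frac{\sum_z\psi(i-z)\psi(j-z)}{\sum_z\psi(z)^2} .
\]
Then $K\succeq0$, $0\le K_{ij}\le1$, $K_{ii}=1$, and $K_{ij}=0$ for
$|i-j|\ge\ell$. For nearest neighbors,
\[
1-K_{ij}=\frac{\sum_z(\psi(i-z)-\psi(j-z))^2}{2\sum_z\psi(z)^2}
\le\frac{c}{\ell^2} .
\]

Let $\hat Q=K\circ Q$ be the entrywise product, so that $\Tr\hat Q=\Tr Q$.
Entrywise products of positive semidefinite matrices are positive
semidefinite, and so $0\preceq\hat Q\preceq K\circ C$. Theorem~\ref{th:corr}
then gives
\begin{equation}
[\Tr\hat Q^2]\av\le\sum_{|i-j|<\ell}[C_{ij}^2]\av
\le c\,N\ell^{d-1}(\ln\ell)^\kappa .
\label{Q2}
\end{equation}
Also $\Tr A\hat Q=\Tr AQ+\sum_{i,j}J_{ij}Q_{ij}(1-K_{ij})$. Since
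$\epsilon\le\ell^{-2}$, there is a constant $c_3$ such that
\begin{equation}
[\Tr A\hat Q]\av\le c_3N\ell^{-2} .
\label{AQ}
\end{equation}

For any $\lambda>0$ we have $\mathbf{1}\preceq E_\lambda+A/\lambda$, and so
\[
\Tr\hat Q\le(\Tr E_\lambda)^{1/2}(\Tr\hat Q^2)^{1/2}
+\lambda^{-1}\Tr A\hat Q .
\]
Choose $\lambda=\lambda(\ell)\equiv2c_3/(q\ell^2)$ and average. By
Eq.~(\ref{AQ}) the last term contributes at most $Nq/2$. The Cauchy-Schwarz
inequality and Eq.~(\ref{Q2}) then give
\begin{equation}
{\cal N}(\lambda(\ell))\ge c\,q^2\ell^{1-d}(\ln\ell)^{-\kappa} .
\label{dos}
\end{equation}

For $\ell=2,4,\dots,2^s$ the intervals $[\lambda(\ell),2\lambda(\ell)]$ are
disjoint. Since ${\cal N}$ is nondecreasing, the length constraint gives
\[
\frac1T=\int_0^\infty\frac{{\cal N}(\lambda)}{\lambda^2}\,d\lambda
\ge\sum_{j=1}^s\frac{{\cal N}(\lambda(2^j))}{2\lambda(2^j)} .
\]
Inserting Eq.~(\ref{dos}) proves Eq.~(\ref{qbound}). In the two cases stated,
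the sum in Eq.~(\ref{qbound}) diverges as $s\to\infty$.
\end{proof}

With only the trivial bound $C_{ij}^2\le1$ in Eq.~(\ref{Q2}), this argument
would exclude condensation for $d\le2$, which is the Mermin-Wagner result. The
factor $1/r$ in Theorem~\ref{th:corr}, which comes from the random signs,
gains one dimension.

\section{Conclusions}
\label{sec:conclusions}

We have proved that the $m=\infty$ spin glass with Gaussian bonds has no
long-range order at any positive temperature, in any dimension. Its mean
square correlations decay at least as fast as $1/r$, and its defect free energy
is at most $L^{(d-3)/2}$, both up to logarithms. With an arbitrarily small
concentration of weak moments we have also proved that $\theta\le(d-3)/2$ at
$T=0$, and that the condensation temperature is zero in three dimensions.

The results have three limitations. First, for the undoped Gaussian model in
$d=3$, Theorem~\ref{th:cond} fails by a power of a logarithm, and our bound at
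$T=0$ is the weaker one in Table~\ref{tab:theta}. Universality suggests that
doping makes no difference, but we have not proved this. Second, we have not
proved that $\theta<0$ for $d=3$, 4 or 5, nor that correlations decay
exponentially. A condensed phase with power law correlations may well exist
above six dimensions, as the numerical work\cite{beyer:11,beyer:12} suggests.
Third, the proofs rely on taking $m\to\infty$ first. They say nothing about
finite $m$, or about the opposite order of limits used in
Refs.~\onlinecite{almeida:78} and \onlinecite{viana:88}.

\end{document}
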